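\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathabx,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\dist}{\mathsf d}
\newcommand{\calC}{\mathcal C}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frG}{\mathfrak G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\introsubsection}[1]{\subsection*{#1}}

\begin{document}
\title[Helly models for HHGs]{Helly models and biautomaticity for hierarchically hyperbolic groups}
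\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hierarchically hyperbolic group (HHG) structures can be realized on a locally finite Helly graph. An HHG acts geometrically on a Helly graph with uniformly hierarchically quasiconvex balls if and only if the stabilizer of each minimal unbounded domain acts discretisably on the associated hyperbolic space. This condition can fail only at a quasi-line or at a rank one symmetric space, so every HHG without such domains is Helly, and hence biautomatic. The same conclusion follows for the class \(\Xi\) of Oh--Park, for hierarchically acylindrical HHGs, and for quotients of mapping class groups by suitable large powers of Dehn twists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A group is \emph{Helly} if it acts geometrically, that is, properly and cocompactly, on a locally finite Helly graph. Helly groups are biautomatic \cite[Theorem~1.5]{CCGHO}. They include hyperbolic groups \cite{Lang,CCGHO}, cocompactly cubulated groups \cite{CCGHO}, and groups hyperbolic relative to Helly groups \cite{OV}.

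Hierarchically hyperbolic groups (HHGs) \cite{BHS17,BHS19} come close to being Helly. Haettel--Hoda--Petyt proved that each of them carries an invariant metric in which the Helly property for balls holds up to a bounded error \cite{HHP}. The error cannot always be removed: Hughes--Valiunas found an HHG, acting geometrically on the product of \(\mathbb H^2\) and a tree, that is not even biautomatic \cite{HV}. This leaves the problem of deciding which HHGs are Helly or biautomatic. For groups quasi-isometric to a product of non-elementary hyperbolic spaces, Margolis showed that the group is Helly when no factor is quasi-isometric to a symmetric space \cite[Theorem~L]{Mar}. We are not aware of a positive criterion that applies to general HHG structures.

The group of Hughes--Valiunas is an irreducible lattice, so its orthogonal domains do not come from commuting subgroups. Oh--Park \cite{OP}, following Abbott--Behrstock \cite{AB}, introduced classes \(\Xi\subseteq\Omega\) of HHG structures in which orthogonality is algebraic. They showed that the \emph{core graph}, whose vertices are the minimal unbounded domains, obstructs embeddings of right-angled Artin groups into these groups. In this paper, we show that for an arbitrary HHG, the same domains carry the whole obstruction to realizing the structure on a Helly graph.

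\introsubsection{The Helly criterion}

Let \((G,\frS)\) be an HHG, and let \(\frG\) be the set of \(\sqsubseteq\)-minimal elements among its unbounded domains. A \emph{Helly model} of \((G,\frS)\) is a locally finite Helly graph with a geometric \(G\)-action whose balls are uniformly hierarchically quasiconvex; see Definition~\ref{Def:Model}. Following \cite{Mar}, a cobounded action is \emph{discretisable} if it is quasi-conjugate to an action on a connected locally finite graph. A \emph{complement} of a domain \(U\) is a subgroup of \(\Stab_G(U)\) which has bounded orbits in the nesting factor \(\mathbf F_U\) and is cobounded on the orthogonality factor \(\mathbf E_U\); see Definition~\ref{Def:Complement}.

\begin{theorem}[Helly criterion]\label{Thm:Main}
For every HHG \((G,\frS)\), the following are equivalent:
\begin{enumerate}
\item \((G,\frS)\) has a Helly model;
\item for every \(U\in\frG\), the action \(\Stab_G(U)\curvearrowright\calC U\) is discretisable;
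\item every \(U\in\frG\) has a complement.
\end{enumerate}
When these conditions hold, \(G\) is Helly and biautomatic.
\end{theorem}

We do not assume colourability, clean containers, residual finiteness, or cocompactness of product regions. No condition is placed on the non-minimal domains, whose spaces need not be proper. The possible failures of condition (2) can be listed.

\begin{theorem}[Exceptional domains, Section~\ref{Sub:Exceptional}]\label{Thm:Exceptional}
Let \((G,\frS)\) be an HHG, and let \(U\in\frG\). If \(\Stab_G(U)\curvearrowright\calC U\) is not discretisable, then either \(\calC U\) is a quasi-line, or the action is quasi-conjugate to an action with non-discrete image on a rank one symmetric space of non-compact type.

In particular, if none of the boundaries \(\partial\calC U\), \(U\in\frG\), is homeomorphic to a sphere \(S^n\) with \(n\geq0\), then \(G\) is Helly and biautomatic.
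\end{theorem}

Thus, in the absence of quasi-lines, an HHG can fail to be biautomatic only through the mechanism in \cite{HV}: a domain stabilizer that acts non-discretely on a symmetric space.

\introsubsection{The classes \texorpdfstring{\(\Xi\)}{Xi} and \texorpdfstring{\(\Omega\)}{Omega}, and the main examples}

\begin{corollary}[Sections~\ref{Sub:XiOmega} and~\ref{Sub:Examples}]\label{Cor:Examples}
The following groups are Helly, and hence biautomatic:
\begin{enumerate}
\item HHGs in the class \(\Xi\), and more generally HHGs with the \(\mathbf F_U\) stabilizers property of \cite{OP};
\item HHGs in the class \(\Omega\) for which \(\Stab_G(U)\curvearrowright\calC U\) is discretisable whenever \(U\in\frG\) and \(\calC U\) is a quasi-line;
\item hierarchically acylindrical HHGs;
\item the quotients \(\MCG(S)/DT_K\) of \cite{BHMS}, where \(S\) is a connected orientable finite-type surface of complexity at least \(2\), the subgroup \(DT_K\) is generated by all \(K\)-th powers of Dehn twists, and \(K\) is a sufficiently large multiple of a constant depending on \(S\).
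\end{enumerate}
\end{corollary}

Mapping class groups themselves are not covered. For a closed surface of genus at least three, Theorem~\ref{Thm:Main} shows instead that the standard structure has no Helly model; see Remark~\ref{Rem:MCG}. We do not decide whether an HHG with a non-discretisable quasi-line is biautomatic.

\introsubsection{Walls and earlier work}

To build a Helly model, we construct thick walls in \(G\) and measure distance by the longest chain of walls separating two points. Metrics of this type go back to the \(\ell^\infty\)-metric on a cube complex. They were developed in \cite{Bow,HHP}, and in the work of Petyt--Spriano--Zalloum and Petyt--Zalloum on curtains and systems of walls \cite{PSZ,PZ}. The new feature here is that our system of walls is both invariant and \emph{locally finite}, which is what complements provide. Local finiteness makes the Helly hull locally finite, by a variant of Lang's argument with cone types \cite{Lang}. For the converse, we apply the same variant to horofunctions of a Helly model. Theorem~\ref{Thm:Exceptional} rests on Margolis's dichotomy for quasi-actions on hyperbolic spaces \cite{Mar}.

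\introsubsection{Outline of the paper}

Section~\ref{Sec:Prelim} fixes conventions and states the results we quote. Section~\ref{Sec:Complements} studies complements and reduces their existence to the domains in \(\frG\). Section~\ref{Sec:Walls} turns a system of walls into a Helly model, and Section~\ref{Sec:Construction} constructs the walls. Section~\ref{Sec:Converse} proves the converse and completes the proof of Theorem~\ref{Thm:Main}. The applications are in Section~\ref{Sec:Applications}, and Section~\ref{Sec:Questions} lists two questions.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, \((G,\frS)\) is an HHG and \(\dist_G\) is a left-invariant word metric. The notation \(O(\cdot)\) hides only absolute constants.

\subsection{Hierarchical hyperbolicity}

We use the conventions of \cite[\S2]{PS} and \cite[\S2.1]{OP}. In particular, \(G\) has finitely many orbits in \(\frS\), and the projections \(\pi_U\) and the bounded sets \(\rho^U_V\) are exactly equivariant. If each of \(x,y\) is a point of \(G\) or a bounded subset of \(\calC U\), then \(\dist_U(x,y)\) denotes the diameter of the union of their images in \(\calC U\). This quantity is \(G\)-invariant and satisfies the triangle inequality.

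We call \(V\) \emph{outer to \(U\)} if \(U\sqsubsetneq V\) or \(U\pitchfork V\). In this case \(\rho^U_V\) is a bounded subset of \(\calC V\). Every domain is nested into \(U\), orthogonal to \(U\), or outer to \(U\). There is a constant \(E\geq1\) for which the following standard facts hold; see \cite{BHS19} and \cite[Lemma~1.5]{DHS}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:Basic} Each \(\calC U\) is an \(E\)-hyperbolic geodesic space, and is unbounded or has diameter at most \(E\). The projection \(\pi_U\) is \(E\)-coarsely onto, and \(\dist_U(x,y)\leq E\dist_G(x,y)+E\). The sets \(\rho^U_V\) have diameter at most \(E\). A set of pairwise nested, or of pairwise orthogonal, domains has at most \(E\) elements.
\item\label{H:Unique} There is a function \(\theta\) such that \(\dist_G(x,y)\leq\theta(\kappa)\) whenever \(\dist_U(x,y)\leq\kappa\) for all \(U\). For given \(x,y\), only finitely many \(U\) have \(\dist_U(x,y)>E\).
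\item\label{H:Cons} If \(U\pitchfork V\), then \(\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\leq E\) for all \(x\in G\). If \(V,V'\) are \(\sqsubseteq\)-comparable or orthogonal, and \(U\) is outer to both, then \(\dist_U(\rho^V_U,\rho^{V'}_U)\leq E\).
\item\label{H:BGI} If \(V\sqsubsetneq U\) and \(\dist_V(x,y)>E\), then every geodesic from \(\pi_U(x)\) to \(\pi_U(y)\) passes within \(E\) of \(\rho^V_U\).
\item\label{H:Product} For \(U\in\frS\) and \(x,y\in G\), there is a point \(p=p_U(x,y)\) with \(\dist_V(p,x)\leq E\) for \(V\sqsubseteq U\), with \(\dist_V(p,y)\leq E\) for \(V\bot U\), and with \(\dist_V(p,\rho^U_V)\leq E\) for \(V\) outer to \(U\).
\item\label{H:Median} For \(x,y,z\in G\), there is a point \(\mu(x,y,z)\) whose projection to each \(\calC U\) is within \(E\) of all three sides of a geodesic triangle on \(\pi_U(x),\pi_U(y),\pi_U(z)\).
\end{enumerate}

Given a geodesic \(\gamma\) in \(\calC U\) and \(z\in G\), let \(\gamma(t_\gamma(z))\) be a point of \(\gamma\) closest to a chosen point of \(\pi_U(z)\). By hyperbolicity,
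\begin{equation}\label{Eq:Projection}
\dist_U(z,\gamma(s))-\dist_U(z,\gamma(s'))=|t_\gamma(z)-s|-|t_\gamma(z)-s'|+O(E).
\end{equation}
Closest-point projection to \(\gamma\) increases distances by at most \(O(E)\). It sends any geodesic into the \(O(E)\)-neighbourhood of the interval spanned by the images of its endpoints.

\subsection{Quasiconvexity}

A point \(z\) is \emph{\(\kappa\)-between} \(a\) and \(b\) if, for every \(U\), the set \(\pi_U(z)\) is within \(\kappa\) of a geodesic from \(\pi_U(a)\) to \(\pi_U(b)\). By \ref{H:Unique}, the distance from such a point to \(\mu(a,b,z)\) is bounded in terms of \(\kappa\). A set \(A\subseteq G\) is \emph{\(k\)-quasiconvex} if \(\mu(a,b,x)\) is within \(k\) of \(A\) for all \(a,b\in A\) and \(x\in G\). This is quantitatively equivalent to hierarchical quasiconvexity \cite[Proposition~5.11]{RST}. After enlarging \(E\), we have the following.

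\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:Hull} For \(A\subseteq G\), let \(\hull(A)\) be the set of \(z\) such that, for every \(U\), the set \(\pi_U(z)\) is within \(E\) of a geodesic with endpoints in \(\pi_U(A)\). These sets are uniformly quasiconvex \cite[Lemma~6.2]{BHS19}. The construction is equivariant, \(A\subseteq\hull(A)\), and \(\hull(A)\) is finite if \(A\) is.
\item\label{Q:Gate} If \(A\neq\emptyset\) is \(k\)-quasiconvex and \(x\in G\), there is a \emph{gate} \(g\in A\) which is \(\kappa\)-between \(x\) and every point of \(A\), where \(\kappa\) depends only on \(k\) \cite[\S5]{BHS19}.
\item\label{Q:Helly} For every \(k\) there is \(R\) with the following property. If a family of \(k\)-quasiconvex sets intersects pairwise and has a bounded member, then some point is within \(R\) of every member \cite[Theorem~3.5]{HHP}.
\end{enumerate}

\subsection{Helly graphs and extremal functions}

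\begin{definition}[Helly model]\label{Def:Model}
A \emph{Helly model} of \((G,\frS)\) is a locally finite Helly graph \(Y\) with a geometric \(G\)-action and a base vertex \(o\) satisfying the following condition. For every \(\kappa\) there is \(c\) such that
\begin{equation}\label{Eq:Compatible}
\dist_Y(xo,zo)\leq\max\{\dist_Y(xo,ao),\dist_Y(xo,bo)\}+c
\end{equation}
whenever \(x,a,b\in G\) and \(z\) is \(\kappa\)-between \(a\) and \(b\).
\end{definition}

Since \(Y\) is geodesic and the orbit map is a quasi-isometry, \eqref{Eq:Compatible} says exactly that the balls of \(Y\), viewed coarsely as subsets of \(G\), are uniformly quasiconvex.

Let \(X\) be a set, and let \(m\colon X\times X\to\Z\cup\{-\infty\}\). A function \(f\colon X\to\Z\) is \emph{\(m\)-extremal} if
\[f(x)=\sup_{z\in X}\bigl(m(x,z)-f(z)\bigr)\qquad\text{for all }x\in X.\]
Suppose that \(m\) is an integer-valued metric. Then the \(m\)-extremal functions, with the supremum metric, form the vertex set of a Helly graph, called the \emph{Helly hull} of \(X\). The map \(x\mapsto m(x,\cdot)\) embeds \(X\) isometrically into it, and \(\|f-m(x,\cdot)\|_\infty=f(x)\); see \cite[\S3]{Lang} and \cite[Theorem~4.4]{CCGHO}.

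Returning to a general \(m\), fix \(f_0\colon X\to\Z\). We say that \((m,f_0)\) has \emph{finite type} if, for every integer \(C\geq0\), only finitely many functions
\[z\longmapsto\max\{m(x,z)-f_0(x)-f_0(z),\,-C\}\]
arise as \(x\) ranges over \(X\).

\begin{lemma}\label{Lem:FiniteType}
If \((m,f_0)\) has finite type, then for every integer \(r\) there are only finitely many \(m\)-extremal functions \(f\) with \(\|f-f_0\|_\infty\leq r\).
\end{lemma}
\begin{proof}
Put \(\varphi=f-f_0\) and \(k(x,z)=m(x,z)-f_0(x)-f_0(z)\), so that \(\varphi(x)=\sup_z(k(x,z)-\varphi(z))\). Replace \(k\) by \(\max\{k,-2r-1\}\). Every term that changes is at most \(-r-1<\varphi(x)\) both before and after the replacement, so the supremum is unaffected. Hence \(\varphi\) is constant on each class of a finite partition of \(X\) that does not depend on \(f\). Its values lie in \([-r,r]\cap\Z\), and the lemma follows.
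\end{proof}

\subsection{Discretisable actions}

Let a group \(Q\) act coboundedly by isometries on a geodesic space. A subset of \(Q\) is \emph{bounded} if it moves a point a bounded distance. A \emph{coarse stabiliser} is a bounded subgroup \(H\leq Q\) such that every bounded subset of \(Q\) lies in finitely many left cosets of \(H\).

\begin{theorem}[{\cite[Proposition~B and Corollary~G]{Mar}}]\label{Thm:Margolis}
\leavevmode
\begin{enumerate}
\item Such an action is discretisable if and only if it has a coarse stabiliser.
\item A cobounded quasi-action on a proper non-elementary hyperbolic space which fixes no boundary point is either discretisable or quasi-conjugate to a cocompact isometric action on a rank one symmetric space of non-compact type.
\end{enumerate}
\end{theorem}

\section{Complements of domains}\label{Sec:Complements}

In this section, we show that the complements we need exist automatically outside \(\frG\), and that on \(\frG\) they are supplied by coarse stabilisers.

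\subsection{Definition and basic properties}

\begin{definition}[Complement]\label{Def:Complement}
A \emph{complement} of \(U\in\frS\) is a subgroup \(H\leq\Stab_G(U)\) for which there is a constant \(C\) such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:Bounded} \(\dist_V(1,h)\leq C\) for all \(h\in H\) and all \(V\sqsubseteq U\);
\item\label{C:Cobounded} for every \(z\in G\), some \(h\in H\) satisfies \(\dist_V(h,z)\leq C\) for all \(V\bot U\).
\end{enumerate}
\end{definition}

Since \(\dist_G(h,ha)\) does not depend on \(h\), we may replace the orbit \(H\) by any orbit \(Ha\), at the cost of changing \(C\). It follows that \(gHg^{-1}\) is a complement of \(gU\).

We say that \(U\) is \emph{\(R\)-visible from \(a\in G\)} if \(\dist_U(a,b)>E\) for some \(b\) with \(\dist_G(a,b)\leq R\). By \ref{H:Unique}, only finitely many domains are \(R\)-visible from a given point.

\begin{lemma}\label{Lem:Basic}
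The following hold.
\begin{enumerate}
\item\label{I:Outer} For each \(U\), the quantities \(\dist_V(q,\rho^U_V)\) are uniformly bounded as \(q\) ranges over \(\Stab_G(U)\) and \(V\) ranges over the domains outer to \(U\).
\item\label{I:Visible} Let \(T_1,\dots,T_n\in\frS\) and \(H=\bigcap_i\Stab_G(T_i)\). The points from which every \(T_i\) is \(R\)-visible form a finite union of cosets \(Ha\). In particular, they lie within a bounded distance of \(H\).
\item\label{I:Intersect} The intersection of two complements of \(U\) is a complement of \(U\).
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{I:Outer} By equivariance it suffices to take \(q=1\). Compare \(1\) with \(p_U(1,1)\) using \ref{H:Basic} and \ref{H:Product}.

\eqref{I:Visible} For such a point \(a\), the domains \(a^{-1}T_i\) are \(R\)-visible from \(1\). So the tuple \((a^{-1}T_i)_i\) takes finitely many values, and this tuple determines \(Ha\).

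\eqref{I:Intersect} Let \(H,H'\) be complements. Given \(h\in H\), apply \ref{C:Cobounded} for \(H'\) to \(z=h\), obtaining \(h'\in H'\). By \ref{C:Bounded} and \eqref{I:Outer}, all coordinates of \(h\) and \(h'\) are uniformly close. By \ref{H:Unique}, \(H\) lies in finitely many cosets of \(H'\). Thus \(H\cap H'\) has finite index in \(H\), and it inherits both conditions.
\end{proof}

\subsection{Non-minimal domains}

\begin{proposition}\label{Prop:NonMinimal}
Suppose that \(\Stab_G(U)\) has unbounded orbits in \(\calC U\) and that \(U\notin\frG\). Then there are unbounded domains \(V,V'\sqsubsetneq U\) such that
\[H=\Stab_G(U)\cap\Stab_G(V)\cap\Stab_G(V')\]
is a complement of \(U\).
\end{proposition}
\begin{proof}
Choose an unbounded \(V\sqsubsetneq U\), and a \(\Stab_G(U)\)-translate \(V'\) of \(V\) with \(\dist_U(\rho^V_U,\rho^{V'}_U)>2E\). If \(W\sqsubsetneq U\) is not outer to \(V\), then \(\dist_U(\rho^W_U,\rho^V_U)\leq E\) by \ref{H:Cons}, and likewise for \(V'\). Hence every \(W\sqsubseteq U\) is outer to \(V\) or to \(V'\). Lemma~\ref{Lem:Basic}\eqref{I:Outer}, applied to \(V\) and \(V'\), gives \ref{C:Bounded}.

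For each \(T\in\{U,V,V'\}\), fix \(y_T\) with \(\dist_T(1,y_T)>3E\). For \(z\in G\), the points \(p_U(1,z)\) and \(p_U(y_T,z)\) have \(T\)-distance greater than \(E\). By \ref{H:Unique}, their distance in \(G\) is bounded independently of \(z\). So \(U,V,V'\) are \(R\)-visible from \(p_U(1,z)\) for a fixed \(R\). By Lemma~\ref{Lem:Basic}\eqref{I:Visible}, the point \(p_U(1,z)\) is uniformly close to \(H\), which gives \ref{C:Cobounded}.
\end{proof}

\subsection{Minimal unbounded domains}

For \(U\in\frG\), we use the notation
\[Q=\Stab_G(U),\qquad\Lambda_r=\{q\in Q\mid\dist_U(1,q)\leq r\},\qquad\dist^\bot(x,y)=\sup_{V\bot U}\dist_V(x,y),\]
where an empty supremum is \(0\). Each \(\Lambda_r\) is closed under inversion, and \(\dist^\bot\) is \(Q\)-invariant.

\begin{lemma}\label{Lem:Minimal}
Let \(U\in\frG\).
\begin{enumerate}
\item\label{I:Cocompact} There is \(C\) such that, for all \(x,y\in G\), some \(\langle x,y\rangle\in Q\) satisfies \(\dist_U(\langle x,y\rangle,x)\leq C\) and \(\dist^\bot(\langle x,y\rangle,y)\leq C\). In particular, \(Q\) acts coboundedly on \(\calC U\).
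\item\label{I:Proper} For \(q,q'\in Q\), the distance \(\dist_G(q,q')\) is bounded in terms of \(\dist_U(q,q')\) and \(\dist^\bot(q,q')\).
\item\label{I:CoarseStab} A coarse stabiliser of \(Q\curvearrowright\calC U\) is a complement of \(U\).
\end{enumerate}
\end{lemma}
\begin{proof}
All domains properly nested into \(U\) have diameter at most \(E\).

\eqref{I:Cocompact} Choose \(x'\) with \(3E<\dist_U(x,x')\leq10E\). Comparing \(p_U(x,y)\) with \(p_U(x',y)\) shows that \(U\) is \(\theta(12E)\)-visible from \(p_U(x,y)\). By Lemma~\ref{Lem:Basic}\eqref{I:Visible}, this point is uniformly close to \(Q\).

\eqref{I:Proper} This follows from Lemma~\ref{Lem:Basic}\eqref{I:Outer} and \ref{H:Unique}.

\eqref{I:CoarseStab} Let \(H\) be a coarse stabiliser. Condition \ref{C:Bounded} is immediate. The set \(\Lambda_C=\Lambda_C^{-1}\) lies in finitely many right cosets of \(H\), and hence within a bounded distance of \(H\). It contains \(\langle1,z\rangle\) for every \(z\), which gives \ref{C:Cobounded}.
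\end{proof}

\section{From walls to Helly graphs}\label{Sec:Walls}

\subsection{Wall systems and the chain metric}

A \emph{wall} is an ordered pair \(h=(h^-,h^+)\) of disjoint nonempty subsets of \(G\), its \emph{sides}, whose union is not all of \(G\). Its reverse is \(\bar h=(h^+,h^-)\). The wall \(h\) \emph{separates \(x\) from \(y\)} if \(x\in h^-\) and \(y\in h^+\). We write
\[h<k\qquad\text{if}\qquad h^+\cup k^-=G.\]
In this case \(h^-\subseteq k^-\), \(k^+\subseteq h^+\), and \(\bar k<\bar h\). The relation \(<\) is a strict partial order. A \emph{chain} \(h_1<\dots<h_n\) separates \(x\) from \(y\) if each of its walls does, or equivalently if \(x\in h_1^-\) and \(y\in h_n^+\).

\begin{definition}[Wall system]\label{Def:WallSystem}
A \emph{wall system} is a \(G\)-invariant set of walls, closed under reversal, such that:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W:Finite} any two points are separated by only finitely many walls;
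\item\label{W:Convex} the sides of the walls are uniformly quasiconvex;
\item\label{W:Enough} for every \(n\), any two points that are sufficiently far apart are separated by a chain of \(n\) walls.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:WallsToHelly}
If \((G,\frS)\) has a wall system, then it has a Helly model.
\end{theorem}

Fix a wall system. Let \(\ell(x,y)\) be the greatest length of a chain separating \(x\) from \(y\). Then \(\ell\) is symmetric and \(G\)-invariant. By \ref{W:Finite}, it is bounded on pairs at bounded distance. By \ref{W:Enough}, each set \(\{y\mid\ell(x,y)\leq r\}\) is finite.

Suppose that \(h_1<\dots<h_n\) separates \(x\) from \(y\), and that \(z\) lies in exactly \(j\) of the sides \(h_i^+\). Then \(h_1,\dots,h_j\) separate \(x\) from \(z\), and \(h_{j+2},\dots,h_n\) separate \(z\) from \(y\). Thus
\begin{equation}\label{Eq:Split}
j\leq\ell(x,z)\qquad\text{and}\qquad n-j-1\leq\ell(z,y).
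\end{equation}
Consequently, setting \(\sigma(x,x)=0\) and \(\sigma(x,y)=\ell(x,y)+1\) for \(x\neq y\) defines a \(G\)-invariant integer-valued metric with finite balls.

\begin{lemma}\label{Lem:Convex}
For every \(\kappa\) there is an integer \(c\geq1\) with the following property. If \(z\) is \(\kappa\)-between \(a\) and \(b\), and \(h_1<\dots<h_n\) is a chain with \(z\in h_n^+\) and \(n>c\), then \(a\) or \(b\) lies in \(h_{n-c}^+\). In particular, \(\ell(x,z)\leq\max\{\ell(x,a),\ell(x,b)\}+c\) for all \(x\).
\end{lemma}
\begin{proof}
Otherwise \(a,b\in h_{n-c+1}^-\). By \ref{W:Convex}, some \(u\in h_{n-c+1}^-\) is at a distance from \(z\) that is bounded in terms of \(\kappa\). The last \(c\) walls of the chain separate \(u\) from \(z\), which is impossible for large \(c\).
\end{proof}

\begin{lemma}\label{Lem:Gate}
There is \(c_0\) with the following property. If \(k_1<\dots<k_m\) is a chain with \(m\geq1\), if \(y\in k_m^+\), and if \(x\in G\), then some \(g\in k_1^+\) satisfies
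\[\ell(x,g)\leq c_0+\max\{0,\ell(x,y)-m\}.\]
\end{lemma}
\begin{proof}
Let \(g\) be a gate of \(x\) in \(k_1^+\), and let \(c\) be given by Lemma~\ref{Lem:Convex} for the constant in \ref{Q:Gate}. Take a chain \(h_1<\dots<h_n\) separating \(x\) from \(g\), with \(n=\ell(x,g)\). We may assume that \(n>c\). The point \(g\) is between \(x\) and each \(a\in k_1^+\), and \(x\notin h_{n-c}^+\). So Lemma~\ref{Lem:Convex} gives \(k_1^+\subseteq h_{n-c}^+\). Therefore
\[h_1<\dots<h_{n-c}<k_2<\dots<k_m\]
is a chain separating \(x\) from \(y\). Hence \(n\leq c+1+\ell(x,y)-m\), and \(c_0=c+1\) works.
\end{proof}

\subsection{The Helly hull}

Let \(Y\) be the Helly hull of \((G,\sigma)\), with base vertex \(o=\sigma(1,\cdot)\). The group \(G\) acts on \(Y\), and \(\dist_Y(xo,yo)=\sigma(x,y)\).

\begin{lemma}[Coboundedness]\label{Lem:Cobounded}
Every vertex of \(Y\) is within a uniformly bounded distance of \(Go\).
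\end{lemma}
\begin{proof}
Let \(f\) be \(\sigma\)-extremal, so that \(f(x)+f(y)\geq\sigma(x,y)\) for all \(x,y\). We need a point \(z\) with \(f(z)\) uniformly bounded, so we may assume that \(f\geq1\). Let \(\mathcal F\) consist of all sides \(h_{f(x)+1}^-\), where \(x\in G\) and \(h_1<\dots<h_{f(x)+1}\) is a chain with \(x\in h_1^-\).

We claim that the members of \(\mathcal F\) intersect pairwise. Suppose that \(h_{m+1}^-\) and \(k_{n+1}^-\) are disjoint members arising from \(x\) and \(y\), where \(m=f(x)\) and \(n=f(y)\). Then
\[G\setminus k_n^+\subseteq k_{n+1}^-\subseteq G\setminus h_{m+1}^-\subseteq h_m^+,\]
so \(h_m<\bar k_n\). The chain \(h_1<\dots<h_m<\bar k_n<\dots<\bar k_1\) separates \(x\) from \(y\). Hence \(x\neq y\) and \(\ell(x,y)\geq f(x)+f(y)\geq\ell(x,y)+1\), a contradiction.

Next, apply Lemma~\ref{Lem:Gate} to the chain \(\bar k_{n+1}<\dots<\bar k_1\) and the points \(1\) and \(y\). It gives \(g\in k_{n+1}^-\) with \(\ell(1,g)\leq c_0+f(1)\). So every member of \(\mathcal F\) meets one finite set \(B\). By \ref{Q:Helly}, applied to \(\mathcal F\cup\{\hull(B)\}\), some \(z\) is within \(R\) of every member of \(\mathcal F\), where \(R\) does not depend on \(f\).

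Let \(c_1\) bound \(\ell\) on pairs at distance at most \(R\). Suppose that \(h_1<\dots<h_N\) separates \(x\) from \(z\) and that \(N>f(x)\). Then \(h_{f(x)+1}^-\in\mathcal F\), so the last \(N-f(x)\) walls separate a point within \(R\) of \(z\) from \(z\). Thus \(\ell(x,z)\leq f(x)+c_1\) for all \(x\). By extremality, \(f(z)\leq c_1+1\).
\end{proof}

\begin{lemma}[Local finiteness]\label{Lem:LocallyFinite}
The pair \((\sigma,\sigma(1,\cdot))\) has finite type. Hence \(Y\) is locally finite.
\end{lemma}
\begin{proof}
Fix \(C\), and put \(k(x,z)=\ell(x,z)-\ell(x,1)-\ell(1,z)\). Let \(\mathcal V\) be the set of walls that separate some point \(g\) with \(\ell(g,1)\leq c_0+C+1\) from \(1\). This set is finite by \ref{W:Finite} and \ref{W:Enough}.

For \(h\in\mathcal V\), let \(\ell(x,h)\) be the greatest length of a chain that ends with \(h\) and whose first wall has \(x\) in its negative side, or \(-\infty\) if there is no such chain. Since \(1\in h^+\), we have \(\ell(x,h)\leq\ell(x,1)\). Define the \emph{type} of \(x\) to be the function
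\[\mathcal V\longrightarrow\{-C-2,\dots,0\},\qquad h\longmapsto\max\{\ell(x,h)-\ell(x,1),\,-C-2\}.\]
There are finitely many types. We discard the finitely many \(x\) with \(\ell(x,1)\leq C+1\).

Let \(x,x'\) have the same type, and suppose that \(k(x,z)\geq-C\). Take a chain \(h_1<\dots<h_n\) separating \(x\) from \(z\), with \(n=\ell(x,z)\). Let \(1\) lie in exactly \(j\) of the sides \(h_i^+\). By \eqref{Eq:Split},
\[j\geq n-1-\ell(1,z)\geq\ell(x,1)-C-1\geq1.\]
Apply Lemma~\ref{Lem:Gate} to \(\bar h_j<\dots<\bar h_1\) and the points \(1\) and \(x\). We obtain \(g\in h_j^-\) with \(\ell(1,g)\leq c_0+C+1\), so \(h_j\in\mathcal V\). Since \(\ell(x,h_j)\geq j\), the type of \(x\) is not truncated at \(h_j\). Therefore
\[\ell(x',h_j)-\ell(x',1)=\ell(x,h_j)-\ell(x,1)\geq j-\ell(x,1).\]
Appending \(h_{j+1},\dots,h_n\) to a chain realizing \(\ell(x',h_j)\) gives \(k(x',z)\geq k(x,z)\). By symmetry, the function \(\max\{k(x,\cdot),-C\}\) depends only on the type of \(x\).

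Finally, \(\sigma(x,z)-\sigma(x,1)-\sigma(1,z)\) equals \(0\) for \(z=1\) and equals \(k(x,z)-1\) for \(z\notin\{1,x\}\). For \(z=x\), both it and \(k(x,z)-1\) are less than \(-C\). So its truncation at \(-C\) also depends only on the type of \(x\). By Lemma~\ref{Lem:FiniteType}, all balls about \(o\) are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:WallsToHelly}]
The graph \(Y\) is Helly, and it is locally finite by Lemma~\ref{Lem:LocallyFinite}. The action is proper because \(\sigma\) has finite balls, and it is cocompact by Lemma~\ref{Lem:Cobounded}. Inequality \eqref{Eq:Compatible} follows from Lemma~\ref{Lem:Convex}.
\end{proof}

\section{Construction of the walls}\label{Sec:Construction}

\begin{theorem}\label{Thm:Construction}
If every \(U\in\frG\) has a complement, then \((G,\frS)\) has a wall system.
\end{theorem}

Assume the hypothesis. By Proposition~\ref{Prop:NonMinimal}, every domain \(V\) whose stabilizer has unbounded orbits in \(\calC V\) has a complement. Choose one, \(H_V\), for each such \(V\). For such a domain \(U\) and \(a\in G\), put
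\[H_{U,a}=aH_{a^{-1}U}a^{-1}.\]
This is a complement of \(U\), and \(H_{gU,ga}=gH_{U,a}g^{-1}\). We fix an absolute constant \(M\) that is large compared with all constants implied by \(O(\cdot)\) in this section.

\subsection{Markers and their walls}

The \emph{level} \(\lambda(U)\leq E\) is the greatest cardinality of a \(\sqsubseteq\)-chain with top element \(U\). We choose constants by induction on the level, starting from \(K_0=10E\). Given \(K_{\lambda-1}\), put \(R_\lambda=\theta(K_{\lambda-1}+ME)\). Then choose \(D_\lambda\geq E\) so that the following hold for every \(U\) of level \(\lambda\).
\begin{enumerate}[label=(\alph*)]
\item If \(\Stab_G(U)\) has unbounded orbits in \(\calC U\), and \(U\) is \(R_\lambda\)-visible from \(a\), then \(\diam\pi_U(H_{U,a}a)\leq D_\lambda\).
\item If \(\Stab_G(U)\) has bounded orbits in \(\calC U\), then the set of points from which \(U\) is \(R_\lambda\)-visible projects to a set of diameter at most \(D_\lambda\) in \(\calC U\).
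\end{enumerate}
Condition (a) can be met because only finitely many domains are \(R_\lambda\)-visible from \(1\). Condition (b) can be met by Lemma~\ref{Lem:Basic}\eqref{I:Visible}, since there are finitely many orbits of domains. Finally, set
\[L_\lambda=MD_\lambda\qquad\text{and}\qquad K_\lambda=K_{\lambda-1}+2L_\lambda.\]
When a domain \(U\) is fixed, we write \(R,D,L\) for the constants of its level.

\begin{definition}[Marker]
A \emph{marker} is a triple \((U,a,b)\) such that \(U\) is \(R\)-visible from both \(a\) and \(b\), and
\[\dist_G(a,b)\leq\theta(K_{\lambda(U)}),\qquad|\dist_U(a,b)-L|\leq L/100.\]
\end{definition}

There are finitely many \(G\)-orbits of markers, as we see by translating \(a\) to \(1\). For a marker \((U,a,b)\), condition (b) shows that \(\Stab_G(U)\) has unbounded orbits. By Lemma~\ref{Lem:Basic}\eqref{I:Intersect}, the subgroup \(H=H_{U,a}\cap H_{U,b}\) is a complement of \(U\). The sets \(A=\pi_U(Ha)\) and \(B=\pi_U(Hb)\) are \(H\)-invariant and have diameter at most \(D\). Define \(h=h(U,a,b)\) by
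\begin{align*}
h^-&=\hull\{z\in G\mid\dist_U(z,A)\leq\dist_U(z,B)-L/2\},\\
h^+&=\hull\{z\in G\mid\dist_U(z,B)\leq\dist_U(z,A)-L/2\}.
\end{align*}

Let \(\gamma\) be any geodesic in \(\calC U\) such that \(\gamma(s)\) and \(\gamma(s')\), where \(s<s'\), are within \(O(E)\) of \(\pi_U(a)\) and \(\pi_U(b)\), respectively. Then \(|s'-s-L|\leq L/50\). By \eqref{Eq:Projection},
\[\dist_U(z,A)-\dist_U(z,B)=|t_\gamma(z)-s|-|t_\gamma(z)-s'|+O(D).\]
Passing to the hull enlarges the interval spanned by the values of \(t_\gamma\) by only \(O(E)\). Hence
\begin{equation}\label{Eq:Sides}
\begin{aligned}
\{t_\gamma\leq s+L/5\}&\subseteq h^-\subseteq\{t_\gamma\leq s+L/3\},\\
\{t_\gamma\geq s'-L/5\}&\subseteq h^+\subseteq\{t_\gamma\geq s'-L/3\}.
\end{aligned}
\end{equation}
In particular, \(h\) is a wall.

Let \(\mathcal W\) be the set of walls of all markers. We have \(h(gU,ga,gb)=g\,h(U,a,b)\), and \(h(U,b,a)\) is the reverse of \(h(U,a,b)\). Condition \ref{W:Convex} holds by \ref{Q:Hull}. The essential property of the construction is that \(H\) fixes the wall \(h(U,a,b)\) \emph{exactly}.

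\subsection{Local finiteness}

\begin{lemma}\label{Lem:W1}
The set \(\mathcal W\) satisfies \ref{W:Finite}.
\end{lemma}
\begin{proof}
Fix \(x,y\), and suppose that \(h(U,a,b)\) separates \(x\) from \(y\). Let \(\gamma\colon[0,s']\to\calC U\) be a geodesic from \(\pi_U(a)\) to \(\pi_U(b)\). By \eqref{Eq:Sides}, we have \(t_\gamma(x)\leq L/3\) and \(t_\gamma(y)\geq s'-L/3\). So \(\dist_U(x,y)>E\), and there are finitely many possibilities for \(U\). Fix one. In the rest of the proof, ``bounded'' means bounded in terms of \(x,y,U\).

A geodesic from \(\pi_U(x)\) to \(\pi_U(y)\) passes within \(O(E)\) of the midpoint of \(\gamma\), so \(\dist_U(a,x)\) is bounded. Geodesics from \(\pi_U(a)\) to \(\pi_U(x)\) and from \(\pi_U(b)\) to \(\pi_U(y)\) are more than \(3E\) apart, because their projections to \(\gamma\) are at least \(L/4\) apart. By \ref{H:BGI}, each \(V\sqsubsetneq U\) therefore satisfies \(\dist_V(a,x)\leq E\) or \(\dist_V(b,y)\leq E\). Since \(\dist_G(a,b)\) and \(\dist_G(x,y)\) are bounded, so is \(\dist_V(a,x)\) for all \(V\sqsubseteq U\).

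Let \(H\) be the complement attached to the marker. By \ref{C:Bounded}, \ref{C:Cobounded} and Lemma~\ref{Lem:Basic}\eqref{I:Outer}, there is \(g\in H\) such that
\[\dist_V(ga,a)\leq C\ \ (V\sqsubseteq U),\qquad\dist_V(ga,x)\leq C\ \ (V\bot U),\qquad\dist_V(ga,\rho^U_V)\leq C\ \ (V\text{ outer to }U).\]
The constant \(C\) is uniform because there are finitely many orbits of markers. For outer \(V\), the quantity \(\dist_V(x,\rho^U_V)\) is bounded, by comparing \(x\) with \(p_U(x,x)\). Thus all coordinates of \(ga\) are boundedly close to those of \(x\). By \ref{H:Unique}, there are finitely many possibilities for \(ga\), and hence for \(gb\). Since \(h(U,a,b)=h(U,ga,gb)\), the lemma follows.
\end{proof}

\subsection{Long chains}

Fix \(x,y\in G\). We call a domain \(V\) \emph{large} if \(\dist_V(x,y)>K_{\lambda(V)}\). There are finitely many large domains.

\begin{lemma}\label{Lem:Segment}
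Let \(\gamma\) be a geodesic from \(\pi_U(x)\) to \(\pi_U(y)\). Suppose that a subsegment \(\gamma([s,s+nL])\), with \(n\geq1\), is at distance at least \(ME\) from \(\rho^V_U\) for every large \(V\sqsubsetneq U\). Then there is a chain \(h_1<\dots<h_n\) in \(\mathcal W\) such that
\[\{z\mid\dist_U(z,x)\leq2E\}\subseteq h_1^-\qquad\text{and}\qquad\{z\mid\dist_U(z,y)\leq2E\}\subseteq h_n^+.\]
\end{lemma}
\begin{proof}
Write \(\lambda=\lambda(U)\). For \(u\in[s,s+nL]\), choose \(w_u\) projecting within \(E\) of \(\gamma(u)\), and put
\[a_u=p_U(\mu(x,y,w_u),1).\]
Then \(\pi_U(a_u)\) is within \(O(E)\) of \(\gamma(u)\). For \(V\neq U\), we estimate \(\dist_V(a_u,a_{u'})\) in three cases.
\begin{itemize}
\item If \(V\) is not nested into \(U\), it is at most \(2E\) by \ref{H:Product}.
\item If \(V\sqsubsetneq U\) is not large, it is at most \(K_{\lambda-1}+O(E)\) by \ref{H:Median}.
\item If \(V\sqsubsetneq U\) is large, it is at most \(E\) by \ref{H:BGI} and the hypothesis on the subsegment.
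\end{itemize}
Taking \(|u-u'|=ME/2\) shows that \(U\) is \(R\)-visible from every \(a_u\). Taking \(|u-u'|=L\) then shows that \((U,a_{s+(i-1)L},a_{s+iL})\) is a marker for \(1\leq i\leq n\). Let \(h_i\) be its wall.

By \eqref{Eq:Sides}, a point \(z\) lies in \(h_i^+\) if \(t_\gamma(z)\geq s+iL\), and it lies in \(h_{i+1}^-\) if \(t_\gamma(z)\leq s+iL\). So \(h_i<h_{i+1}\). The two inclusions also follow from \eqref{Eq:Sides}.
\end{proof}

\begin{lemma}\label{Lem:W3}
The set \(\mathcal W\) satisfies \ref{W:Enough}.
\end{lemma}
\begin{proof}
Suppose that no chain of \(n\) walls separates \(x\) from \(y\). We bound \(\dist_G(x,y)\) in terms of \(n\).

Let \(V\pitchfork V'\) be large. Apply \ref{H:Cons} first to \(x\) and then to \(y\). After interchanging \(V\) and \(V'\) if necessary, we obtain
\begin{equation}\label{Eq:Order}
\dist_{V'}(x,\rho^V_{V'})\leq E\qquad\text{and}\qquad\dist_V(y,\rho^{V'}_V)\leq E.
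\end{equation}
We write \(V\prec V'\) in this case.

\smallskip\noindent\emph{There are boundedly many minimal large domains.}
If \(V\) is \(\sqsubseteq\)-minimal among the large domains, then Lemma~\ref{Lem:Segment}, applied to a subsegment of length \(L\), gives a wall \(h_V\). Suppose that \(V\prec V'\) are two such domains. By \ref{H:Cons} and \eqref{Eq:Order}, every \(z\) satisfies \(\dist_V(z,y)\leq2E\) or \(\dist_{V'}(z,x)\leq2E\). Hence \(h_V<h_{V'}\). So a pairwise transverse set of minimal large domains gives a chain separating \(x\) from \(y\), and has fewer than \(n\) elements. Distinct minimal large domains are transverse or orthogonal. By \ref{H:Basic} and Ramsey's theorem, their number is bounded in terms of \(n\).

\smallskip\noindent\emph{There are boundedly many large domains.}
Fix a domain \(V\), and consider the large domains properly containing it. No two of them are orthogonal. If \(U\prec U'\) are two of them, then \ref{H:Cons} and \eqref{Eq:Order} give
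\[\dist_U(\rho^V_U,y)\leq2E\qquad\text{and}\qquad\dist_{U'}(\rho^V_{U'},x)\leq2E.\]
Among three pairwise transverse ones, some \(U\) would have both a predecessor and a successor for \(\prec\). This gives \(\dist_U(x,y)\leq4E\), which is false. By Ramsey's theorem again, \(V\) is nested into boundedly many large domains. Every large domain contains a minimal one, so the number of large domains is at most some \(N=N(n)\).

\smallskip
Now let \(U\) be arbitrary, and let \(\gamma\) be a geodesic from \(\pi_U(x)\) to \(\pi_U(y)\). The \(ME\)-neighbourhoods of the sets \(\rho^V_U\), for large \(V\sqsubsetneq U\), meet \(\gamma\) in at most \(N\) sets of diameter at most \((2M+1)E\). By Lemma~\ref{Lem:Segment}, no subsegment of length \(nL\) avoids all of them. So \(\dist_U(x,y)\) is bounded in terms of \(n\), uniformly in \(U\), and \ref{H:Unique} completes the proof.
\end{proof}

Lemmas~\ref{Lem:W1} and~\ref{Lem:W3} complete the proof of Theorem~\ref{Thm:Construction}.

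\section{From Helly models to discretisable actions}\label{Sec:Converse}

\begin{theorem}\label{Thm:Converse}
If \((G,\frS)\) has a Helly model, then \(\Stab_G(U)\curvearrowright\calC U\) has a coarse stabiliser for every \(U\in\frG\).
\end{theorem}

Fix a Helly model \((Y,o)\) and \(U\in\frG\), and keep the notation \(Q\), \(C\), \(\langle x,y\rangle\) of Lemma~\ref{Lem:Minimal}. For \(x,y\in G\), write \(d(x,y)=\dist_Y(xo,yo)\). In this section, uniform constants may depend on \(Y\) and \(U\). In every domain that is outer to \(U\) or properly nested into \(U\), all points of \(Q\) have uniformly close coordinates.

\subsection{Horofunctions in the direction of a domain}

\begin{lemma}\label{Lem:ProductMetric}
There is \(c\) such that the following hold.
\begin{enumerate}
\item\label{I:Max} For \(x,q\in Q\), we have
\[d(x,\langle q,x\rangle)-c\leq d(x,q)\leq\max\{d(x,\langle q,x\rangle),d(x,\langle x,q\rangle)\}+c.\]
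\item\label{I:Extend} Let \(x\in Q\) and \(v=\langle1,x\rangle\). For every \(n\), there is \(z\in Q\) with \(\dist_U(1,z)\geq n\), \(\dist^\bot(x,z)\leq C\), and
\[d(x,z)\geq d(x,v)+d(v,z)-c.\]
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{I:Max} The point \(\langle q,x\rangle\) is uniformly between \(x\) and \(q\), and \(q\) is uniformly between \(\langle q,x\rangle\) and \(\langle x,q\rangle\). Apply \eqref{Eq:Compatible}.

\eqref{I:Extend} Since \(Q\) acts coboundedly on the unbounded space \(\calC U\), there are arbitrarily long geodesics whose midpoints are uniformly close to \(\pi_U(1)\). By hyperbolicity, one of the two endpoints of such a geodesic has uniformly bounded Gromov product with \(\pi_U(x)\) at \(\pi_U(1)\). By Lemma~\ref{Lem:Minimal}\eqref{I:Cocompact}, we obtain \(z\in Q\) with \(\dist_U(1,z)\geq n\) and \(\dist^\bot(x,z)\leq C\), such that a geodesic \(\gamma\) from \(\pi_U(x)\) to \(\pi_U(z)\) passes uniformly close to \(\pi_U(v)\).

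Approximate a geodesic of \(Y\) from \(xo\) to \(zo\) by orbit points \(u_io\), with uniformly bounded steps. The values \(t_\gamma(u_i)\) also change by uniformly bounded steps. So for some \(u=u_i\), the value \(t_\gamma(u)\) is uniformly close to \(t_\gamma(v)\). In every domain other than \(U\), the point \(v\) is uniformly close to both \(x\) and \(z\). Therefore \(v\) is uniformly between \(x\) and \(u\), and also between \(u\) and \(z\). By \eqref{Eq:Compatible}, up to uniform additive errors,
\[d(x,v)+d(v,z)\leq d(x,u)+d(u,z)\leq d(x,z).\qedhere\]
\end{proof}

Call a sequence \((x_n)\) in \(Q\) \emph{vertical} if \(\dist_U(1,x_n)\to\infty\) and \(\dist^\bot(1,x_n)\) is bounded. For such a sequence and a fixed \(q\in Q\), we have \(d(x_n,q)\to\infty\), whereas \(d(x_n,\langle x_n,q\rangle)\) is bounded by Lemma~\ref{Lem:Minimal}\eqref{I:Proper}. So Lemma~\ref{Lem:ProductMetric}\eqref{I:Max} gives
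\begin{equation}\label{Eq:Vertical}
|d(x_n,q)-d(x_n,\langle q,x_n\rangle)|\leq c\qquad\text{for all large }n.
\end{equation}

Let \(\mathcal H\) be the set of integer-valued functions on the vertices of \(Y\) that are pointwise limits of functions \(\dist_Y(x_no,\cdot)-t_n\), where \((x_n)\) is vertical and \(t_n\in\Z\). Since \(Y\) is locally finite, every vertical sequence has a subsequence defining such a function. The group \(Q\) acts on \(\mathcal H\) by \((qb)(u)=b(q^{-1}u)\). Define
\[m(b,b')=\inf_{u}\bigl(b(u)+b'(u)\bigr)\qquad\text{and}\qquad F_0(b)=b(o),\]
where \(u\) ranges over the vertices of \(Y\). Then \(m\) is \(Q\)-invariant. Each \(b\in\mathcal H\) is unbounded below, so \(m(b,b)=-\infty\).

\begin{lemma}\label{Lem:Horofunctions}
The following hold.
\begin{enumerate}
\item\label{I:Upper} For \(q\in\Lambda_r\), the quantity \(\sup_{b\in\mathcal H}|b(qo)-b(o)|\) is bounded in terms of \(r\).
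\item\label{I:Lower} This quantity tends to infinity as \(\dist_U(1,q)\to\infty\) with \(q\in Q\).
\item\label{I:Opposite} There is \(c_1\) such that, for each \(b\in\mathcal H\), some \(b'\in\mathcal H\) satisfies \(m(b,b')\geq b(o)+b'(o)-c_1\).
\item\label{I:Type} The pair \((m,F_0)\) has finite type.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{I:Upper} By Lemma~\ref{Lem:Minimal}\eqref{I:Proper}, the distance between \(\langle q,x_n\rangle\) and \(\langle1,x_n\rangle\) is bounded in terms of \(r\). Now apply \eqref{Eq:Vertical} to \(q\) and to \(1\).

\eqref{I:Lower} Apply Lemma~\ref{Lem:ProductMetric}\eqref{I:Extend} with \(x=q\) and all \(n\). We obtain a vertical sequence, and a limit \(b\) with \(b(qo)-b(vo)\geq d(q,v)-c\), where \(v=\langle1,q\rangle\in\Lambda_C\). By \eqref{I:Upper}, \(|b(vo)-b(o)|\) is uniformly bounded. On the other hand, \(d(q,v)\to\infty\) as \(\dist_U(1,q)\to\infty\).

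\eqref{I:Opposite} Let \((x_n)\) define \(b\), and let \(z_n\) be given by Lemma~\ref{Lem:ProductMetric}\eqref{I:Extend} for \(x_n\) and \(n\). Then \((z_n)\) is vertical, and \(\langle1,x_n\rangle\) is uniformly close to \(\langle1,z_n\rangle\). By \eqref{Eq:Vertical} for both sequences,
\[d(x_n,z_n)\geq d(x_n,1)+d(1,z_n)-c_1\]
for all large \(n\), with \(c_1\) uniform. Let \(b'\) be defined by a subsequence of \((z_n)\). The triangle inequality at a vertex \(u\) gives \(b(u)+b'(u)\geq b(o)+b'(o)-c_1\).

\eqref{I:Type} Let \(N\geq0\) be an integer, and let \(B\) be the ball of radius \(N\) about \(o\). For \(b,b'\in\mathcal H\), put
\[k=\max\{m(b,b'),\,b(o)+b'(o)-N\}.\]
We claim that \(b(u')+b'(u')\leq k\) for some \(u'\in B\). Choose a vertex \(u\) with \(b(u)+b'(u)\leq k\). Choose vertices \(x,z\) far from \(o\) such that \(\dist_Y(x,\cdot)-b\) and \(\dist_Y(z,\cdot)-b'\) are constant on \(B\cup\{u\}\). Set
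\[r=\dist_Y(x,o)\qquad\text{and}\qquad r'=\dist_Y(z,o)+k-b(o)-b'(o)\geq\dist_Y(z,o)-N\geq0.\]
Then \(r+r'\geq\dist_Y(x,u)+\dist_Y(z,u)\geq\dist_Y(x,z)\). So the ball of radius \(r\) about \(x\), the ball of radius \(r'\) about \(z\), and \(B\) intersect pairwise. By the Helly property they have a common vertex \(u'\), and this vertex proves the claim.

It follows that \(k=\max\{\min_B(b+b'),\,b(o)+b'(o)-N\}\). Thus the function \(b'\mapsto k-b(o)-b'(o)\) depends only on the restriction of \(b-b(o)\) to \(B\). There are finitely many such restrictions, since \(B\) is finite and \(b\) is \(1\)-Lipschitz.
\end{proof}

\subsection{The coarse stabiliser}

\begin{proof}[Proof of Theorem~\ref{Thm:Converse}]
Consider the functions \(F\colon\mathcal H\to\Z\) such that \(F\leq F_0\) and \(F(b)+F(b')\geq m(b,b')\) for all \(b,b'\). The function \(F_0\) is one of them. By Lemma~\ref{Lem:Horofunctions}\eqref{I:Opposite}, they all satisfy \(F\geq F_0-c_1\). Zorn's lemma therefore gives a pointwise minimal one, \(F\). It is \(m\)-extremal: otherwise we could lower one of its values by \(1\), since \(m(b,b)=-\infty\) imposes no constraint.

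The group \(Q\) acts on functions on \(\mathcal H\), preserving the supremum distance and the set of \(m\)-extremal functions. We have \((qF_0)(b)=b(qo)\) and \(\|qF-qF_0\|_\infty\leq c_1\). Let \(H\) be the stabilizer of \(F\) in \(Q\).

If \(h\in H\), then \(\|hF_0-F_0\|_\infty\leq2c_1\). So \(H\) is bounded, by Lemma~\ref{Lem:Horofunctions}\eqref{I:Lower}. If \(q\in\Lambda_r\), then \(\|qF-F_0\|_\infty\) is bounded in terms of \(r\), by Lemma~\ref{Lem:Horofunctions}\eqref{I:Upper}. By Lemmas~\ref{Lem:Horofunctions}\eqref{I:Type} and~\ref{Lem:FiniteType}, the set \(\Lambda_rF\) is finite. Thus \(\Lambda_r\) lies in finitely many left cosets of \(H\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Theorems~\ref{Thm:Converse} and~\ref{Thm:Margolis}(1) give (1)\(\Rightarrow\)(2). Theorem~\ref{Thm:Margolis}(1) and Lemma~\ref{Lem:Minimal}\eqref{I:CoarseStab} give (2)\(\Rightarrow\)(3). Theorems~\ref{Thm:Construction} and~\ref{Thm:WallsToHelly} give (3)\(\Rightarrow\)(1). Biautomaticity follows from \cite[Theorem~1.5]{CCGHO}.
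\end{proof}

\section{Exceptional domains and examples}\label{Sec:Applications}

Let \(U\in\frG\), keep the notation of Lemma~\ref{Lem:Minimal}, and fix a point \(p\in\pi_U(1)\). The set
\[\Sigma=\{q\in Q\mid\dist^\bot(1,q)\leq C\}\]
is closed under inversion. By Lemma~\ref{Lem:Minimal}, the set \(\Sigma p\) is coarsely dense in \(\calC U\), and the number of \(q\in\Sigma\) with \(qp\) in a given ball is bounded in terms of the radius. In particular, \(\calC U\) is quasi-isometric to a locally finite graph.

\subsection{The exceptional domains}\label{Sub:Exceptional}

\begin{proof}[Proof of Theorem~\ref{Thm:Exceptional}]
Suppose that \(\calC U\) is not a quasi-line. Since the action of \(Q\) is cobounded, \(\partial\calC U\) is uncountable \cite[\S3]{CCMT}. We claim that \(Q\) fixes no point \(\xi\in\partial\calC U\).

Suppose that it does. Choose \(r\) such that infinitely many boundary points \(\eta\) satisfy \((\eta\cdot\xi)_p\leq r\). Follow uniform quasi-geodesic rays from \(p\) towards \(N\) of these points. For large \(n\), we find \(N\) distinct elements \(q\in\Sigma\) such that
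\[|\dist_U(p,qp)-n|\leq r'\qquad\text{and}\qquad(qp\cdot\xi)_p\leq r',\]
where \(r'\) is independent of \(N\) and \(n\). Since \(q\) fixes \(\xi\),
\[(q^{-1}p\cdot\xi)_p=(p\cdot\xi)_{qp}\geq\dist_U(p,qp)-(qp\cdot\xi)_p-O(E)\geq n-2r'-O(E).\]
Also \(\dist_U(p,q^{-1}p)\leq n+r'\). By hyperbolicity, the \(N\) points \(q^{-1}p\) lie in a ball whose radius is independent of \(N\) and \(n\). As \(q^{-1}\in\Sigma\), this bounds \(N\), a contradiction.

By Theorem~\ref{Thm:Margolis}(2), the action is discretisable or is quasi-conjugate to an action on a rank one symmetric space. If the latter action has discrete image, then its kernel is a coarse stabiliser, and the action is again discretisable. The final assertion follows from Theorem~\ref{Thm:Main}, since quasi-lines and rank one symmetric spaces have spherical boundaries.
\end{proof}

\subsection{The classes \texorpdfstring{\(\Xi\)}{Xi} and \texorpdfstring{\(\Omega\)}{Omega}}\label{Sub:XiOmega}

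We use the following theorem of Petyt--Spriano \cite[Theorem~5.1]{PS}. For every subgroup \(Q\leq G\), there is a finite \(Q\)-invariant set of pairwise orthogonal domains, called \emph{eyries}, to each of which \(Q\) has unbounded projection, such that every domain to which \(Q\) has unbounded projection is nested into an eyrie.

Take \(Q=\Stab_G(U)\) with \(U\in\frG\). By Lemmas~\ref{Lem:Basic}\eqref{I:Outer} and~\ref{Lem:Minimal}\eqref{I:Cocompact}, the group \(Q\) has unbounded projection exactly to \(U\) and to the unbounded domains orthogonal to \(U\). So the eyries are \(U\) and domains \(W_1,\dots,W_k\bot U\), and every unbounded \(V\bot U\) is nested into some \(W_i\).

For a domain \(W\), let \(G_W\leq\Stab_G(W)\) consist of the elements that fix every unbounded \(V\bot W\) and act trivially on \(\calC V\). The \(\mathbf F_U\) stabilizers property of \cite{OP}, which is part of the definition of \(\Xi\), implies that \(G_W\) is cobounded on \(\mathbf F_W\). That is, for every \(z\in G\), some \(g\in G_W\) is uniformly close to \(z\) in all domains nested into \(W\). We need nothing else from this property.

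\begin{proof}[Proof of Corollary~\ref{Cor:Examples}(1)]
The subgroup \(H=\langle G_{W_1},\dots,G_{W_k}\rangle\) fixes \(U\) and acts trivially on \(\calC U\), so it satisfies \ref{C:Bounded}. Given \(z\), choose \(g_i\in G_{W_i}\) uniformly close to \(z\) in all domains nested into \(W_i\). For \(j\neq i\), the element \(g_j\) fixes each unbounded domain nested into \(W_i\) and acts trivially on its space. By equivariance, \(\pi_V(g_1\cdots g_k)=\pi_V(g_i)\) for every unbounded \(V\sqsubseteq W_i\). This gives \ref{C:Cobounded}, and Theorem~\ref{Thm:Main} applies.
\end{proof}

Suppose now that \((G,\frS)\in\Omega\) and that \(\calC U\) is not a quasi-line. The first axiom of \(\Omega\) in \cite{OP} provides elements \(f_1,f_2\in Q\) that are \emph{fully supported} on \(U\) and have disjoint limit sets in \(\partial\calC U\). In particular, each \(f_j\) is loxodromic on \(\calC U\), fixes every unbounded \(V\bot U\), and has bounded displacement on each such \(\calC V\).

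\begin{proof}[Proof of Corollary~\ref{Cor:Examples}(2)]
We show that the centralizer \(Z\) of \(\{f_1,f_2\}\) in \(Q\) is a coarse stabiliser. It fixes four boundary points, so it is bounded.

We claim that \(\dist^\bot(1,qf_jq^{-1})\) is bounded independently of \(q\in Q\). It suffices to consider the domains nested into one \(W_i\). If \(W_i\in\frG\), the claim holds because \(f_j\) has bounded displacement on the spaces of the finitely many domains \(q^{-1}W_i\). If \(W_i\notin\frG\), then Proposition~\ref{Prop:NonMinimal} applies to \(W_i\), since a finite-index subgroup of \(Q\) fixes \(W_i\) and has unbounded orbits in \(\calC W_i\). The resulting complement is the stabilizer of three unbounded domains orthogonal to \(U\). It therefore contains every \(qf_jq^{-1}\), and \ref{C:Bounded} proves the claim.

For \(q\in\Lambda_r\), we also have \(\dist_U(1,qf_jq^{-1})\leq2r+\dist_U(1,f_j)\). By Lemma~\ref{Lem:Minimal}\eqref{I:Proper}, the pair \((qf_1q^{-1},qf_2q^{-1})\) takes finitely many values on \(\Lambda_r\). So \(\Lambda_r\) lies in finitely many left cosets of \(Z\), and the action on \(\calC U\) is discretisable. The quasi-lines are covered by hypothesis, so Theorem~\ref{Thm:Main} applies.
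\end{proof}

\subsection{Acylindrical actions and mapping class groups}\label{Sub:Examples}

In a hierarchically acylindrical HHG \cite[\S9]{DHS}, the image of \(\Stab_G(U)\) in \(\Isom(\calC U)\) acts acylindrically for every \(U\).

\begin{proof}[Proof of Corollary~\ref{Cor:Examples}(3)]
Let \(U\in\frG\). By the properties of \(\Sigma\), there is \(C'\) such that every bounded subset of \(\calC U\) is covered by finitely many balls of radius \(C'\). Fix \(r\), and choose \(y\in\calC U\) so far from \(p\) that only finitely many isometries in the image of \(Q\) move both \(p\) and \(y\) by at most \(2r+2C'\). Cover the bounded set \(\Lambda_ry\) by finitely many balls of radius \(C'\). If \(q,q'\in\Lambda_r\) send \(y\) into the same ball, then \(q^{-1}q'\) moves \(p\) by at most \(2r\) and \(y\) by at most \(2C'\). Hence \(\Lambda_r\) has finite image in \(\Isom(\calC U)\), and the kernel of the action is a coarse stabiliser.
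\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Examples}(4)]
We use the HHG structure of \cite[Theorem~7.1 and \S8]{BHMS}. For \(\MCG(S)/DT_K\), its construction needs no residual finiteness assumption. Its minimal unbounded domains are the \(DT_K\)-orbits of subsurfaces \(T\) of complexity one. The corresponding hyperbolic space is equivariantly quasi-isometric to the quotient of the Farey graph of \(T\) by the stabilizer of \(T\) in \(DT_K\). This stabilizer contains the \(K\)-th power of the Dehn twist about each vertex, and that power has finitely many orbits on the neighbours of the vertex. So the quotient graph is locally finite, and condition (2) of Theorem~\ref{Thm:Main} holds.
\end{proof}

\begin{remark}\label{Rem:MCG}
Let \(S\) be closed of genus \(g\geq3\), and let \(\alpha\) cut off a subsurface of genus \(g-1\). In the standard structure on \(\MCG(S)\), the annulus about \(\alpha\) is a minimal unbounded domain. The twist \(T_\alpha\) acts loxodromically on its quasi-line, and \(\langle T_\alpha\rangle\) is normal in \(\Stab(\alpha)\). A coarse stabiliser \(H\) would therefore satisfy \(H\cap\langle T_\alpha\rangle=1\), and \(\langle T_\alpha\rangle H\) would have finite index in \(\Stab(\alpha)\).

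However, \(\Stab(\alpha)\) contains the fundamental group of the unit tangent bundle of the closed surface of genus \(g-1\), with centre \(\langle T_\alpha\rangle\) \cite[\S4.2.5]{FM}. This central extension has nonzero Euler number, so it does not virtually split. By Theorem~\ref{Thm:Main}, the standard structure has no Helly model.

This agrees with the expectation in \cite{HHP} that mapping class groups are not Helly, but it does not prove it. Indeed, Theorem~\ref{Thm:Main} concerns a fixed structure. The Helly group \(\Z^2\), with the structure given by two linear functionals whose kernels have irrational slopes, has no Helly model.
\end{remark}

\section{Further questions}\label{Sec:Questions}

Theorem~\ref{Thm:Exceptional} leaves two kinds of exceptional domains. For quasi-lines, Remark~\ref{Rem:MCG} shows that a Helly model may not exist, but biautomaticity may survive. Central extensions of hyperbolic groups, for example, are biautomatic \cite{NR}.

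\begin{question}
Suppose that every \(U\in\frG\) with a non-discretisable action is a quasi-line. Is \(G\) biautomatic? By Section~\ref{Sub:XiOmega}, a positive answer would cover the whole class \(\Omega\).
\end{question}

For symmetric spaces, the example in \cite{HV} suggests that the obstruction belongs to the group and not only to the structure.

\begin{question}
Suppose that some \(U\in\frG\) gives a non-discrete action on a rank one symmetric space of dimension at least two. Must \(G\) fail to be Helly, or even biautomatic?
\end{question}

\end{document}
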